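\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BD}{{\mathbb D}}
\newcommand{\sD}{{\cal D}}\newcommand{\sE}{{\cal E}}
\newcommand{\sF}{{\cal F}}\newcommand{\sG}{{\cal G}}
\newcommand{\sH}{{\cal H}}\newcommand{\sK}{{\cal K}}
\newcommand{\sL}{{\cal L}}\newcommand{\sM}{{\cal M}}
\newcommand{\sN}{{\cal N}}\newcommand{\sU}{{\cal U}}
\newcommand{\sX}{{\cal X}}\newcommand{\sY}{{\cal Y}}
\newcommand{\eL}{{\mathbf L}}\newcommand{\eS}{{\mathbf S}}
\newcommand{\eK}{{\mathbf K}}\newcommand{\eM}{{\mathbf M}}
\newcommand{\la}{\lambda}\newcommand{\om}{\omega}
\newcommand{\Ga}{\Gamma}\newcommand{\vp}{\varphi}
\newcommand{\col}{\textup{col\,}}
\newcommand{\half}{\tfrac12}
\newcommand{\bpr}{\noindent\textbf{Proof.}\ }
\newcommand{\epr}{\hfill$\Box$\par\medskip}
\newcommand{\prt}[1]{\par\smallskip\noindent\textit{Part #1.}\ }
\newtheorem{theorem}{Theorem}[section]
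\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Proper parameterizations in relaxed\\ commutant lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A necessary and sufficient condition on the data is given for the Schur
class description of all solutions to the relaxed commutant lifting problem
to be one to one. We also determine when there exists any one to one linear
fractional description, and show that such a description is essentially
unique. No restrictions are placed on the data.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

This paper determines when the solutions to the relaxed commutant lifting
problem can be listed without repetitions by a linear fractional formula. We
begin with the problem itself. A \emph{data set} $\{A,T',U',R,Q\}$ is made up
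of a contraction $A:\sH\to\sH'$, a contraction $T'$ on $\sH'$ with minimal
isometric lifting $U'$ on $\sK'$, and operators $R,Q:\sH_0\to\sH$, subject to
\[
T'AR=AQ,\qquad R^*R\le Q^*Q.
\]
The \emph{RCL problem} asks for the contractions $B:\sH\to\sK'$ with
\[
\Pi_{\sH'}B=A,\qquad U'BR=BQ.
\]

Foias, Frazho and Kaashoek \cite{FFK} posed this problem and constructed one
solution, the central one. Their setting covers classical commutant lifting
\cite{NF68}, where $R=I$ and $Q$ is an isometry, and the version of Treil and
Volberg \cite{TV}, where only $R=I$ is required. Frazho, ter Horst and
Kaashoek \cite{FHKa,FHKb} described all solutions by means of a Schur class
parameter, and found all parameters that produce one given solution. Ter
Horst put this description in Redheffer form \cite{tH07} and characterized
the data with a unique solution \cite{tH09}.

A description is called \emph{proper} if different parameters give different
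solutions. The description in \cite{FHKb} is proper in the classical case but
not in general, and the question when it is proper is left open at the end of
that paper. To our knowledge the strongest results are those in \cite{tH11}.
That paper lists three sufficient conditions, notes that a necessary and
sufficient one is lacking, and settles the question for parameters of norm
less than one when $R^*R=Q^*Q$ and a stability condition holds. Sufficient
conditions in a related setting appear in \cite{BBH}.

We answer the question for arbitrary data (Theorem \ref{th:proper}). The only
obstruction is a nonzero solution of an intertwining relation in which $R$
and $Q$ have changed places. When this obstruction is present, one may still
hope that some other linear fractional formula is proper. Theorem
\ref{th:red} shows that, apart from factoring out a subspace on which there
is no freedom, nothing can be gained in this way. For square matrix
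coefficients, uniqueness statements of a similar kind are classical (see
\cite{AD}); here the coefficients are operator-valued and no invertibility is
assumed. We also remove both hypotheses from the result of \cite{tH11}, and
show that parameters of norm less than one do not detect properness. As a
complement we record a recursive description that is proper for all data. It
adapts the method of choice sequences of \cite{ACF}, which was applied to the
RCL problem by Li and Timotin \cite{LT}.

Three sections follow. The first contains the statements, with consequences
and examples. The second proves a rigidity property of linear fractional maps
and does not involve lifting. The main theorems are proved in the third.

Our notation follows \cite{FHKb}. Calligraphic letters stand for Hilbert
spaces, subspaces are closed, and $\Pi_\sM$ is the orthogonal projection onto
$\sM$. We write $\eL(\sU,\sY)$ for the bounded operators from $\sU$ to $\sY$,
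and $\eS(\sU,\sY)$ for the Schur class of analytic functions on the unit disk
$\BD$ whose values are contractions in $\eL(\sU,\sY)$. For a contraction $C$
we put $D_C=(I-C^*C)^{1/2}$ and let $\sD_C$ be the closure of its range. A
vector $x$ defines the functional $x^*=\langle\,\cdot\,,x\rangle$. The Hardy
spaces $H^p(\sY)$ have norm $\|\cdot\|_p$, and $H^p=H^p(\BC)$. On each
$H^2(\sY)$ the shift is $S$, and $E$ embeds $\sY$ as the constants. The
\emph{symbol} of an operator $\Ga:\sU\to H^2(\sY)$ is the function $\Theta$
with $\Theta(\la)u=(\Ga u)(\la)$.

\section{Main theorems}\label{sec:main}

We first recall what is needed from \cite[Section 1]{FHKb}. Put $\sU=\sD_A$,
$\sY=\sD_{T'}$, $\sF=\overline{D_AQ\sH_0}$ and $\sG=\sU\ominus\sF$. The rule
$\om D_AQh=\col[D_{T'}ARh,D_ARh]$ defines a contraction
\begin{equation}\label{om}
\om=\col[\om_1,\om_2]:\sF\to\sY\oplus\sU,\qquad \sF\subset\sU,
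\end{equation}
and $\|D_\om D_AQh\|^2=\|Qh\|^2-\|Rh\|^2$. We may take for $U'$ the
Sz.-Nagy--Sch\"affer lifting on $\sH'\oplus H^2(\sY)$. Then
$B=\col[A,\Ga D_A]$ puts the solutions $B$ in one to one correspondence with
the contractions $\Ga:\sU\to H^2(\sY)$ such that
\begin{equation}\label{fund}
\Ga|\sF=E\om_1+S\Ga\om_2.
\end{equation}
We call these $\Ga$ the \emph{solutions for} $\om$. Every contraction of the
form (\ref{om}) comes from a data set \cite{FHKc}: take $\sH_0=\sF$,
$\sH=\sY\oplus\sU$, $\sH'=\sY$, $A=\Pi_\sY$, $T'=0$, $R=\om$ and
$Qf=0\oplus f$. So all results below apply to every such contraction.

A \emph{Schur pair} is a function $\col[F,G]\in\eS(\sU,\sY\oplus\sU)$ all of
whose values extend $\om$. For a solution $\Ga$, equation (\ref{fund}) gives
\begin{equation}\label{energy}
\|D_\Ga f\|^2=\|D_\Ga\om_2f\|^2+\|D_\om f\|^2,\quad f\in\sF.
\end{equation}
Hence $\Omega D_\Ga f=D_\Ga\om_2f$ defines a contraction $\Omega$ from
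$\sF_\Ga=\overline{D_\Ga\sF}$ into $\sD_\Ga$. Put
$\sG_\Ga=\sD_\Ga\ominus\sF_\Ga$. Theorems 1.1 and 1.2 of \cite{FHKb}, with
the remarks after them, give the following.

\begin{theorem}[Frazho, ter Horst, Kaashoek]\label{th:known}
The symbols of the solutions for $\om$ are precisely the functions
\begin{equation}\label{sols}
\Theta(\la)=F(\la)(I-\la G(\la))^{-1},
\end{equation}
with $\col[F,G]$ a Schur pair. The Schur pairs that yield a given solution
$\Ga$ are in one to one correspondence with $\eS(\sG_\Ga,\sD_{\Omega^*})$. In
particular, there is more than one if and only if $\sG_\Ga\ne\{0\}$ and
$\Omega$ is not a co-isometry.
\end{theorem}

We call $\om$ \emph{proper} if each solution comes from exactly one Schur
pair. An operator $X$ from $\sU$ into the scalar Hardy space $H^2$ will be
called a \emph{reverse intertwiner} of $\om$ if, for some constant $c$,
\begin{equation}\label{rev}
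\|X\om_2f-SXf\|_\infty\le c\,\|D_\om f\|,\quad f\in\sF.
\end{equation}
Note that the norm on the left is the supremum norm. In terms of the data,
(\ref{rev}) reads
\begin{equation}\label{revdata}
\|XD_ARh-SXD_AQh\|_\infty^2\le c^2\,(\|Qh\|^2-\|Rh\|^2),\quad h\in\sH_0.
\end{equation}
This condition does not involve $T'$. When $R^*R=Q^*Q$ it is the linear
equation $XD_AR=SXD_AQ$. Our first main theorem is the following.

\begin{theorem}\label{th:proper}
The description $(\ref{sols})$ of all solutions is proper if and only if
$\sF=\sD_A$ or the only reverse intertwiner is $X=0$.
\end{theorem}

We turn to general linear fractional formulas. By a \emph{Redheffer
description} we mean a formula
\begin{equation}\label{red}
\Theta=\Psi_{22}+\Psi_{21}W(I-\Psi_{11}W)^{-1}\Psi_{12},\qquad
W\in\eS(\sE,\sE'),
\end{equation}
that produces precisely the symbols of the solutions. Here $\sE$ and $\sE'$
are arbitrary, $\Psi_{11}\in\eS(\sE',\sE)$ vanishes at zero, and the other
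three coefficients are arbitrary analytic operator-valued functions on $\BD$.
It is no more general to allow $C=\Psi_{11}(0)$ to be a strict contraction.
Indeed, the substitution $W\mapsto C^*+D_CW(I+CW)^{-1}D_{C^*}$ permutes the
Schur class and gives a formula of the same type, with
$-C+D_{C^*}\Psi_{11}(I-C^*\Psi_{11})^{-1}D_C$ in place of $\Psi_{11}$.

The formula $\col[F,G]=\om\Pi_\sF+D_{\om^*}V\Pi_\sG$ is a bijection from the
functions $V\in\eS(\sG,\sD_{\om^*})$ onto the Schur pairs. It turns
(\ref{sols}) into the Redheffer description with parameter $V$ and
coefficients
\begin{equation}\label{Phi}
\begin{aligned}
\Phi_{12}(\la)&=\Pi_\sG(I-\la\om_2\Pi_\sF)^{-1},&
\Phi_{11}(\la)&=\la\Phi_{12}(\la)\Pi_\sU D_{\om^*},\\
\Phi_{22}(\la)&=\om_1\Pi_\sF(I-\la\om_2\Pi_\sF)^{-1},&
\Phi_{21}(\la)&=(\Pi_\sY+\la\Phi_{22}(\la)\Pi_\sU)D_{\om^*};
\end{aligned}
\end{equation}
see \cite{tH07} or \cite[Section 1]{tH09}. We write $\Ga_V$ for the solution
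given by $V$. The central solution is $\Ga_0$, and it vanishes on $\sG$.

Call a subspace $\sM\subset\sF$ \emph{unobservable} if $\om_1\sM=\{0\}$ and
$\om_2\sM\subset\sM$. Every solution vanishes on such a subspace, because
$\Ga u=S^n\Ga\om_2^nu$ for $u\in\sM$ and all $n$. Therefore restriction to
$\sU\ominus\sM$ is a bijection from the solutions for $\om$ onto those for
\[
\om^\sM=\col[\om_1,\Pi_{\sU\ominus\sM}\om_2]:\sF\ominus\sM\to
\sY\oplus(\sU\ominus\sM).
\]
The space $\sG$ is the same for $\om$ and $\om^\sM$. The closed span $\sN$ of
all unobservable subspaces is unobservable. Put $\sU^\circ=\sU\ominus\sN$ and
$\om^\circ=\om^\sN$, and let $\Phi^\circ_{ij}$ be the functions (\ref{Phi})
for $\om^\circ$. Here is the second main theorem.

\begin{theorem}\label{th:red}
Suppose that the RCL problem has more than one solution. Then the following
are equivalent:
\begin{itemize}
\item[\rm(i)] there exists a proper Redheffer description;
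\item[\rm(ii)] $\om^\circ$ is proper;
\item[\rm(iii)] every reverse intertwiner of $\om$ vanishes on $\sU^\circ$.
\end{itemize}
In that case the proper Redheffer descriptions are precisely those with
\begin{equation}\label{unique}
\Psi_{11}=\tau\Phi^\circ_{11}J,\quad
\Psi_{12}=\vp\tau\Phi^\circ_{12}\Pi_{\sU^\circ},\quad
\vp\Psi_{21}=\Phi^\circ_{21}J,\quad
\Psi_{22}=\Phi^\circ_{22}\Pi_{\sU^\circ},
\end{equation}
where $\tau$ and $J$ are constant unitary operators and $\vp\not\equiv0$ is a
scalar analytic function on $\BD$.
\end{theorem}

The next result concerns parameters of norm less than one. A criterion for
these, in different terms, is given in \cite{tH11} for the case when $\om$ is
an isometry and $(\om_2\Pi_\sF)^n\to0$ strongly.

\begin{theorem}\label{th:strict}
Let $\sG\ne\{0\}$, and let $V\in\eS(\sG,\sD_{\om^*})$ with $\|V\|_\infty<1$.
Then $\Ga_V$ comes from exactly one Schur pair if and only if no nonzero
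reverse intertwiner maps $\sG$ into $H^\infty$.
\end{theorem}

A proper description for all data is available if one gives up the form
(\ref{red}). Given a contraction $C:\sG\to\sD_{\om_1^*}$, put
\begin{equation}\label{step}
Z=\om_1\Pi_\sF+D_{\om_1^*}C\Pi_\sG,\qquad
\om'D_Zf=\col[Z\om_2f,D_Z\om_2f],\quad f\in\sF.
\end{equation}
Then $Z:\sU\to\sY$ is a contraction. Since
$\|D_Zf\|^2=\|f\|^2-\|\om_1f\|^2\ge\|\om_2f\|^2$, the operator $\om'$ is a
contraction of the form (\ref{om}), with $\overline{D_Z\sF}\subset\sD_Z$ in
place of $\sF\subset\sU$. So the step can be repeated, starting from $\om'$.
The contractions $C_0,C_1,\ldots$ selected in the successive steps form a
\emph{choice sequence} for $\om$. Each $C_n$ is arbitrary, but the spaces
between which it acts depend on the earlier choices. Let $Z_0,Z_1,\ldots$ be
the corresponding operators $Z$.

\begin{proposition}\label{pr:choice}
For every data set, the formula
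\begin{equation}\label{series}
\Theta(\la)=Z_0+\sum_{n=1}^\infty\la^nZ_nD_{Z_{n-1}}\cdots D_{Z_0}
\end{equation}
is a bijection from the choice sequences onto the symbols of the solutions.
\end{proposition}

We close this section with some special cases. In classical commutant lifting
(\ref{revdata}) gives $XD_A=S^nXD_AQ^n$ for all $n$. Thus $X=0$, and we
recover the known properness.

\begin{corollary}
{\rm(a)} If $\|A\|<1$, then $\om$ is proper if and only if $Q$ has dense
range or the contraction $Qh\mapsto Rh$ from $\overline{Q\sH_0}$ into $\sH$
is a co-isometry.

{\rm(b)} If $\|A\|<1$ and $R=I$, then $\om$ is proper if and only if $Q$ is
invertible or isometric. If, in addition, $\bigcap_nQ^n\sH=\{0\}$ and there
is more than one solution, then a proper Redheffer description exists only
when $Q$ is isometric.

{\rm(c)} If $\dim\sD_A<\infty$, then $\om$ is proper if and only if
$\sF=\sD_A$, and a proper Redheffer description exists only when the solution
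is unique.
\end{corollary}

\bpr (a) As $D_A$ is invertible, the conditions in Theorem \ref{th:proper}
depend on $R$ and $Q$ only. So we may replace $\sH'$ by $\{0\}$. Then $\Ga=0$
is the only solution, $\Omega Q=R$, and Theorem \ref{th:known} applies.

(b) Now $Q$ is bounded below, and the first claim follows from (a). If
$D_Ah\in\sN$, then $h=Qh'$ with $D_Ah'=\om_2D_Ah\in\sN$. Hence
$h\in\bigcap_nQ^n\sH$. So under the additional assumptions $\om^\circ=\om$
and $Q$ is not invertible, and Theorem \ref{th:red} applies.

(c) If $\sF\ne\sU$, then the matrix of $f\mapsto\om_2f-\la f$ has more rows
than columns, so some nonzero polynomial row annihilates it. This row is the
symbol of a reverse intertwiner. Thus $\om$ is not proper. The same argument
applies to $\om^\circ$, and Theorem \ref{th:red} finishes the proof. \epr

\noindent\textbf{Example 1.} The sufficient conditions listed in \cite{tH11}
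are: $\sF=\sU$; $\om$ is a co-isometry; $\om$ is an isometry and $\om_2\sF$
is dense in $\sU$. None of them holds for
\[
\sU=H^2\oplus\BC,\quad \sF=SH^2\oplus\BC,\quad \sY=\BC,\quad
\om(Sk\oplus z)=\col[z,k\oplus0].
\]
Yet $\om$ is proper. Indeed, (\ref{rev}) says that
$X(k\oplus0)=SX(Sk\oplus z)$. This gives $X(0\oplus z)=0$ and
$X(k\oplus0)\in\bigcap_nS^nH^2=\{0\}$.

\medskip\noindent\textbf{Example 2.} Let $\sU=\bigoplus_{j\ge0}H^2$, let
$\sG$ be the summand with index $0$, and put
\[
\om_2(0,k_1,k_2,\ldots)=(\half Sk_1+\tfrac14k_2,\,-\half k_2,\,k_3,\,k_4,
\ldots),\qquad \om_1=D_{\om_2},\quad \sY=\sD_{\om_2}.
\]
Then $\om_2$ is a contraction, $\om$ is an isometry, and
$(\om_2\Pi_\sF)^n\to0$ strongly. For $X=[X_0,X_1,\ldots]$ condition
(\ref{rev}) becomes
\[
\half X_0S=SX_1,\qquad \tfrac14X_0-\half X_1=SX_2,\qquad
X_j=SX_{j+1}\quad(j\ge2).
\]
Equivalently, $X_j=0$ for $j\ge2$, $X_1=\half X_0$, and $X_0$ is
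multiplication by some $\vp\in H^\infty$. So $\om$ is not proper. On the other
hand, if $\vp H^2\subset H^\infty$, then the closed graph theorem, applied and
tested on the reproducing kernels of $H^2$, gives
$|\vp(\la)|^2\le c(1-|\la|^2)$, and hence $\vp=0$. By Theorem
\ref{th:strict}, every $\Ga_V$ with $\|V\|_\infty<1$ comes from just one
Schur pair. Thus the result of \cite{tH11} does not extend to the whole Schur
class, even under the hypotheses made there.

\section{Linear fractional maps with the same range}\label{sec:lft}

In this section $a\in\eS(\sD,\sG)$ and $\alpha\in\eS(\sE',\sE)$ vanish at
zero, and $b$, $\beta$, $\gamma$, $\psi$ are analytic on $\BD$ with values in
$\eL(\sD,\sY)$, $\eL(\sE',\sY)$, $\eL(\sG,\sE)$, $\eL(\sG,\sY)$,
respectively. All spaces are arbitrary. Put
\[
\eK_\alpha=\{W(I-\alpha W)^{-1}: W\in\eS(\sE,\sE')\},
\]
and define $\eK_a$ in the same way. The goal is the following theorem.

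\begin{theorem}\label{th:rigid}
Suppose that
\begin{equation}\label{same}
b\,\eK_a=\psi+\beta\,\eK_\alpha\gamma,
\end{equation}
that this set has more than one element, and that its elements are symbols of
contractions from $\sG$ into $H^2(\sY)$. Suppose also that
$K\mapsto\beta K\gamma$ is one to one on $\eK_\alpha$. Then there are a
unitary operator $\tau:\sG\to\sE$, an isometry $J:\sE'\to\sD$ and a scalar
analytic function $\vp$ such that
\[
\psi=0,\qquad \gamma=\vp\tau,\qquad b=\vp\beta J^*,\qquad \tau a=\alpha J^*.
\]
\end{theorem}

We need four lemmas. For an $\eL(\sE,\sE')$-valued function $K$ define,
pointwise on $\BD$,
\[
\Delta(K)=(I+K\alpha)(I+K\alpha)^*-KK^*=I+2\Re(K\alpha)-KD^2K^*,
\]
where $D=(I-\alpha\alpha^*)^{1/2}$. The second expression shows that $\Delta$
is concave. By the Schwarz lemma $\|\alpha(\la)\|\le|\la|$.

\begin{lemma}\label{le:K}
The map $W\mapsto W(I-\alpha W)^{-1}$ is one to one, and $\eK_\alpha$
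consists of all analytic $K$ with $\Delta(K)\ge0$. The set $\eK_\alpha$ is
convex and contains $\half\eS(\sE,\sE')$. It is compact for pointwise weak
operator convergence, and its bounded members are dense in it. With
$N=(I-\alpha\alpha^*)^{-1}$, the values of its members at a given point are
the operators
\begin{equation}\label{ball}
\alpha^*N+(I+\alpha^*N\alpha)^{1/2}CN^{1/2},\qquad \|C\|\le1.
\end{equation}
\end{lemma}

\bpr If $K=W(I-\alpha W)^{-1}$, then $I+K\alpha=(I-W\alpha)^{-1}$ and
$K=(I+K\alpha)W$. So $K$ determines $W$, and $\Delta(K)\ge0$. Conversely,
$\Delta(K)\ge0$ implies $\Re(I+K\alpha)\ge\half I$. Then
$W=(I+K\alpha)^{-1}K$ is well defined, is contractive, and gives back $K$.
Convexity follows from the concavity of $\Delta$, and clearly
$\Delta(K)\ge0$ if $\|K\|_\infty\le\half$.

The same argument at a single point, with $W$ constant, shows that the
possible values there are all operators satisfying $\Delta\ge0$. Since
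\[
\Delta(K)=I+\alpha^*N\alpha-(K-\alpha^*N)N^{-1}(K-\alpha^*N)^*,
\]
these are the operators (\ref{ball}). They form a weakly compact set. As
$\|K(\la)\|\le(1-|\la|)^{-1}$ on $\eK_\alpha$, pointwise weak limits are
analytic, and compactness follows from Tychonoff's theorem. For the density
replace $W$ by $tW$ and let $t\uparrow1$. \epr

The next lemma uses the uniqueness of the center and radii of an operator
ball, which goes back to Shmul'yan \cite{Sh}. In identities involving two
points $\la,\mu\in\BD$, starred functions are evaluated at $\mu$ and unstarred
ones at $\la$. With this convention put $M=(I-aa^*)^{-1}$ and
$N=(I-\alpha\alpha^*)^{-1}$.

\begin{lemma}\label{le:ball}
If $(\ref{same})$ holds and this set has more than one element, then
$\psi=0$, and there is a scalar function
$\rho(\la,\mu)=\overline{\rho(\mu,\la)}$ such that
\begin{equation}\label{three}
\gamma^*N\gamma=\rho M,\qquad \beta\alpha^*N\gamma=ba^*M,\qquad
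\rho\,\beta(I+\alpha^*N\alpha)\beta^*=b(I+a^*Ma)b^*.
\end{equation}
\end{lemma}

\bpr Let $\mu=\la$. For $g\in\sG$ and $y\in\sY$, the numbers
$\langle\Theta(\la)g,y\rangle$ with $\Theta$ in the set (\ref{same}) fill a
disk. Computing its center and radius from both sides by (\ref{ball}), we get
$ba^*M=\psi+\beta\alpha^*N\gamma$ and
\[
\langle Mg,g\rangle\,\langle b(I+a^*Ma)b^*y,y\rangle=
\langle\gamma^*N\gamma g,g\rangle\,
\langle\beta(I+\alpha^*N\alpha)\beta^*y,y\rangle.
\]
Where $b(\la)\ne0$, this gives the first and third identities in
(\ref{three}) with a number $\rho>0$. Fix a unit vector $g_0\in\sG$ and define
$\rho(\la,\mu)=\langle M^{-1}\gamma^*N\gamma g_0,g_0\rangle$ for all $\la$
and $\mu$. All our expressions are analytic in $\la$ and $\bar\mu$, so the
identities extend from the diagonal to $\BD\times\BD$. Putting $\mu=0$ in the
identity for the centers gives $\psi=0$. The symmetry of $\rho$ follows from
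the first identity. \epr

Let $\eM$ be the set of analytic functions $h:\BD\to\sE'$ such that
$|\vp|^2hh^*\le\Delta(K)$ on $\BD$ for some $K\in\eK_\alpha$ and some nonzero
$\vp\in H^\infty$. We shall use that for $f\in H^1(\sX)$ there is a nonzero
$\vp\in H^\infty$ with $\|\vp f\|_\infty\le\half$. Indeed, take
$|\vp|=\half e^{-u}$, with $u$ a harmonic majorant of $\|f\|$.

\begin{lemma}\label{le:cancel}
{\rm(a)} The set $\eM$ is a linear space, closed under multiplication by
$\la$.

{\rm(b)} If $K$ and $-K$ belong to $\eK_\alpha$, then $Kf\in\eM$ for
$f\in H^2(\sE)$, and $\|x^*K\|_2^2\le2\|x\|^2$ for $x\in\sE'$.

{\rm(c)} Let $\sE$ and $\sE'$ be nonzero, and let $K\mapsto\beta K\gamma$ be
one to one on $\eK_\alpha$. If $h\in\eM$ and $\beta h=0$, then $h=0$. If
$w\in H^1(\eL(\sE,\BC))$ and $w\gamma=0$, then $w=0$.
\end{lemma}

\bpr (a) Only sums need attention. If $|\vp_j|^2h_jh_j^*\le\Delta(K_j)$ and
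$|\vp_j|\le1$ for $j=1,2$, then by concavity $\vp=\half\vp_1\vp_2$ and
$K=\half(K_1+K_2)$ work for $h_1+h_2$.

(b) Put $P=K\alpha$. From $\Delta(\pm K)\ge0$ we get $KD^2K^*\le I$ and
$\|P+P^*\|\le1$. Consequently
\[
KK^*\le I+PP^*,\qquad PP^*\le (P+P^*)^2-2\Re P^2\le I-2\Re P^2.
\]
For the analytic function $K_1=-\half PK$ it follows that
\[
\Delta(K_1)=I-\Re P^2-\tfrac14PKD^2K^*P^*\ge\half I+\tfrac14PP^*
\ge\tfrac14KK^*.
\]
Thus $K_1\in\eK_\alpha$. If $\|\vp f\|_\infty\le\half$, then
$|\vp|^2(Kf)(Kf)^*\le\Delta(K_1)$, so $Kf\in\eM$. Since $P(0)=0$, the
functions $Px$ and $P^*x$ are orthogonal in $L^2$ of each circle $|\la|=r$.
Hence $\|x^*P\|_2\le\|x\|$, and $KK^*\le I+PP^*$ gives the stated estimate.

(c) After multiplying $h$ by a scalar function we have $hh^*\le\Delta(K)$
with $K\in\eK_\alpha$. For a unit vector $e\in\sE$ and
$\varepsilon=\frac14$,
\begin{align*}
\Delta(\half K+\varepsilon he^*)={}&\half\Delta(K)+\half I+\tfrac14KD^2K^*\\
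&+2\varepsilon\Re(he^*\alpha)-\varepsilon\Re(he^*D^2K^*)
-\varepsilon^2\|De\|^2hh^*.
\end{align*}
Evaluate the quadratic form at a unit vector $x$, and put $s=|h^*x|$ and
$t=\|DK^*x\|$. The result is at least
\[
\half s^2+\half+\tfrac14t^2-2\varepsilon s-\varepsilon st-\varepsilon^2s^2
\ge(\half-4\varepsilon^2)s^2\ge0.
\]
So $\half K$ and $\half K+\varepsilon he^*$ both lie in $\eK_\alpha$. They
have the same image, and therefore $h=0$. For the last claim take a unit
vector $x\in\sE'$ and $\vp\ne0$ with $\|\vp w\|_\infty\le\half$. Then
$\vp xw\in\eK_\alpha$ has image zero, so $w=0$. \epr

\begin{lemma}\label{le:fejer}
Let $f:\BD\to\sX$ be analytic and $p\in\{1,2\}$. If
$\|wf\|_p\le c\|w\|_\infty$ for all polynomials $w$ with coefficients in
$\eL(\sX,\BC)$, then $f\in H^p(\sX)$.
\end{lemma}

\bpr Let $P$ be an orthogonal projection of finite rank. Taking $w$ constant
shows that $Pf\in H^p(\sX)$. On the circle put $u=(Pf)^*/\|Pf\|$, with $u=0$
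where $Pf=0$. The Fej\'er means $u_n$ of $u$ have norm at most one and
converge to $u$ almost everywhere. Taking $w=\la^nu_n$ and using Fatou's
lemma, we find $\|Pf\|_p\le c$. Now let $P$ increase to the projection onto
the separable space spanned by the values of $f$. \epr

\noindent\textbf{Proof of Theorem \ref{th:rigid}.} By Lemma \ref{le:ball} we
have $\psi=0$. Hence the identity $\beta\Lambda(K)\gamma=bK$ defines an affine
map $\Lambda$ from $\eK_a$ onto $\eK_\alpha$ with $\Lambda(0)=0$. It is
continuous, since $K\mapsto\beta K\gamma$ is a continuous injection on the
compact space $\eK_\alpha$. The proof has four parts. In the first two we
assume in addition that
\begin{equation}\label{extra}
\gamma(0)\ne0,\qquad \gamma g\in H^2(\sE)\quad\mbox{for all }g\in\sG.
\end{equation}

\prt1 We construct an analytic $\eL(\sD,\sE')$-valued function $L$ such that
\begin{equation}\label{L}
b=\beta L,\qquad \Lambda(K)\gamma=LK\quad(K\in\eK_a),\qquad
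\|x^*L\|_1<\infty\quad(x\in\sE').
\end{equation}
Fix a unit vector $g_0\in\sG$. For $v\in H^\infty(\sD)$ with
$\|v\|_\infty\le1$ put $\kappa(v)=2\Lambda(\half vg_0^*)\gamma g_0$. Then
$\beta\kappa(v)=bv$. Since
$\pm\Lambda(\half vg_0^*)=\Lambda(\pm\half vg_0^*)\in\eK_\alpha$, Lemma
\ref{le:cancel}(b) gives $\kappa(v)\in\eM$, and we have
\begin{equation}\label{kappa}
\|\kappa(v)(\la)\|\le\frac{2\|\gamma(\la)\|}{1-|\la|},\qquad
\|x^*\kappa(v)\|_1\le2\sqrt2\,\|x\|\,\|\gamma g_0\|_2.
\end{equation}
By scaling and Lemma \ref{le:cancel}(c), for each $v\in H^\infty(\sD)$ there
is exactly one $\kappa(v)\in\eM$ with $\beta\kappa(v)=bv$. By uniqueness
$\kappa$ is linear and commutes with multiplication by $\la$. For constant
$d\in\sD$ put $L(\la)d=\kappa(d)(\la)$. The first bound in (\ref{kappa}) shows
that $L$ is an analytic operator-valued function. For $\la_0\in\BD$ we can
write $v=v(\la_0)+(\la-\la_0)v_1$ with $v_1\in H^\infty(\sD)$. Applying
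$\kappa$ and evaluating at $\la_0$ shows that $\kappa(v)=Lv$. The first claim
in (\ref{L}) is now clear. The third follows from (\ref{kappa}) and Lemma
\ref{le:fejer} with $\sX=\eL(\sD,\BC)$.

Let $K\in\eK_a$ be bounded. For small $\varepsilon>0$ we have
$\pm\varepsilon K\in\eK_a$, and therefore
$\pm\varepsilon\Lambda(K)\in\eK_\alpha$. So $\Lambda(K)\gamma g\in\eM$ for
$g\in\sG$, and uniqueness gives $\Lambda(K)\gamma g=\kappa(Kg)=LKg$. By density
and continuity this holds for all $K\in\eK_a$.

\prt2 We show that $\gamma$ is a scalar function times a unitary operator.
The first identity in (\ref{three}) with $\mu=0$ reads
$\gamma(0)^*\gamma(\la)=\rho_0(\la)I$, where $\rho_0=\rho(\cdot,0)$. By
(\ref{extra}), $\rho_0\in H^2$ and $\rho_0(0)>0$. Thus
$\tau=\rho_0(0)^{-1/2}\gamma(0)$ is an isometry. For bounded $K\in\eK_a$ and
$x\in\sE'$ put
\[
w=\rho_0\,x^*\Lambda(K)-x^*LK\gamma(0)^*.
\]
By Lemma \ref{le:cancel}(b) and (\ref{L}), $w$ is of class $H^1$ and
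$w\gamma=0$. Hence $w=0$, by Lemma \ref{le:cancel}(c). It follows that
$\Lambda(K)$ vanishes on $\ker\tau^*$, first for bounded $K$ and then, by
continuity, for all $K\in\eK_a$. But the range of $\Lambda$ contains
$\half\eS(\sE,\sE')$. So $\ker\tau^*=\{0\}$, the operator $\tau$ is unitary,
and $\gamma=\rho_0(0)^{-1/2}\rho_0\tau$.

\prt3 We remove assumption (\ref{extra}) from the conclusion of Part 2.
Choose unit vectors $x\in\sE'$ and $y\in\sY$ with
$\sigma=y^*\beta x\not\equiv0$. For $w\in\eS(\sE,\BC)$ the function
$\half\beta xw\gamma$ belongs to the set (\ref{same}), and so
$\|w\sigma\gamma g\|_2\le2\|g\|$ for $g\in\sG$. By Lemma \ref{le:fejer},
$\sigma\gamma g\in H^2(\sE)$. Let $m$ be the order of vanishing of
$\sigma\gamma$ at zero. Replace $b$, $\beta$, $\gamma$ by $\sigma b$,
$\la^m\beta$, $\la^{-m}\sigma\gamma$. Then (\ref{extra}) holds. All
hypotheses are preserved except possibly the one on contractions, which was
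not used in Parts 1 and 2. We conclude that the original $\gamma$ equals
$\vp\tau$ with $\tau$ unitary and $\vp$ scalar. As $\gamma$ is analytic, so is
$\vp$.

\prt4 Return to the original functions, identify $\sE$ with $\sG$ by means of
$\tau$, and absorb $\vp$ in $\beta$. Then $\gamma=I$, and Part 1 provides $L$
with $b=\beta L$ and $L\eK_a=\eK_\alpha$. Apply Lemma \ref{le:ball} to the
latter equality. The first two identities in (\ref{three}) and the symmetry
of $\rho$ give
\[
N=\rho M,\qquad La^*=\rho\alpha^*,\qquad aL^*=\rho\alpha.
\]
Hence $La^*MaL^*=\rho\alpha^*N\alpha$, and the third identity reduces to
$L(\la)L(\mu)^*=\rho(\la,\mu)I$. From $N=\rho M$ we see that $\rho(\la,0)=1$.
So $J=L(0)^*$ is an isometry, $L(\la)J=I$, and $\alpha=aJ$.

Now let $\mu=\la$. Since $\alpha\alpha^*\le aa^*$, we have $N\le M$, that is,
$\rho\le1$. On the other hand,
\[
(L-J^*)(L-J^*)^*=(\rho-1)I.
\]
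Thus $\rho=1$ and $L=J^*$. Finally, $N=M$ means that $a(I-JJ^*)a^*=0$, and
therefore $a=aJJ^*=\alpha J^*$. \epr

\section{Proofs of the main theorems}

We return to the notation of Section \ref{sec:main}. Say that a solution $\Ga$
\emph{dominates} an operator $X:\sU\to H^2$ if $\|Xu\|\le c\|D_\Ga u\|$ for
some $c$ and all $u\in\sU$. Equivalently, $X=X'D_\Ga$ for an operator
$X':\sD_\Ga\to H^2$. The first lemma converts a reverse intertwiner into a
solution. Its proof changes the norm of $\sU$ by means of a de
Branges--Rovnyak norm \cite{dBR}.

\begin{lemma}\label{le:dom}
Every reverse intertwiner $X$ is dominated by some solution $\Ga$. If
$\sG\ne\{0\}$, one can choose $\Ga$ with $\sG_\Ga\ne\{0\}$. If
$X\sG\subset H^\infty$, one can choose $\Ga=\Ga_0$.
\end{lemma}

\bpr Scale $X$ so that $\|X\|\le\half$ and (\ref{rev}) holds with $c=\half$.
Then
\[
\theta(\la)D_\om f=(X\om_2f-SXf)(\la),\quad f\in\sF,
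\]
defines a function $\theta\in\half\eS(\sD_\om,\BC)$. Let $M_\theta$ be the
operator of multiplication by $\theta$ from $H^2(\sD_\om)$ into $H^2$. For
$k\in H^2$ put
\[
q(k)=\langle(I-M_\theta M_\theta^*)^{-1}k,k\rangle
=\sup_{v\in H^2(\sD_\om)}\big(\|k+M_\theta v\|^2-\|v\|^2\big);
\]
the equality follows by completing the square. We have
$\|k\|^2\le q(k)\le\frac43\|k\|^2$. For $f\in\sF$ and $v\in H^2(\sD_\om)$ put
$v'=Sv-ED_\om f$. Then
\[
S(Xf+M_\theta v)=X\om_2f+M_\theta v',\qquad
\|v'\|^2=\|v\|^2+\|D_\om f\|^2.
\]
Taking the supremum over $v$ yields
\begin{equation}\label{q}
q(Xf)\le q(X\om_2f)+\|D_\om f\|^2.
\end{equation}

Let $P$ be the positive operator on $\sU$ with $\|Pu\|^2=\|u\|^2-q(Xu)$. It
is invertible, since $q(Xu)\le\frac13\|u\|^2$. By (\ref{q}),
\[
\|\om_1f\|^2+\|P\om_2f\|^2=\|f\|^2-\|D_\om f\|^2-q(X\om_2f)\le\|Pf\|^2.
\]
So $Pf\mapsto\col[\om_1f,P\om_2f]$ is a contraction of the form (\ref{om})
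with domain $P\sF$. By Theorem \ref{th:known} it has a solution $\Ga'$. Then
$\Ga'P$ satisfies (\ref{fund}) and $\|\Ga'Pu\|^2\le\|u\|^2-\|Xu\|^2$. Hence
$\Ga=\half(\Ga'P+\Ga_0)$ is a solution for $\om$. Since $\Ga_0$ vanishes on
$\sG$, the convexity of the squared norm gives
\[
\|D_\Ga u\|^2\ge\half\|Xu\|^2+\half\|\Pi_\sG u\|^2,\quad u\in\sU.
\]
Thus $\Ga$ dominates $X$, and $D_\Ga g\notin\sF_\Ga$ for each nonzero
$g\in\sG$.

Finally, suppose that $X\sG\subset H^\infty$. By the closed graph theorem $X$
is bounded from $\sG$ into $H^\infty$. Since
$\|D_{\om\Pi_\sF}(f+g)\|^2=\|D_\om f\|^2+\|g\|^2$ for $f\in\sF$ and
$g\in\sG$, it follows that $X$ is a reverse intertwiner of the contraction
$\om\Pi_\sF$ with domain $\sU$. The only solution for this contraction is
$\Ga_0$. By what we have just proved, $\Ga_0$ dominates $X$. \epr

\begin{lemma}\label{le:char}
Let $\Ga$ be a solution, let $T=\Omega\Pi_{\sF_\Ga}$ on $\sD_\Ga$, and let
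$\sL\subset\sD_\Ga$ be a subspace invariant under $T^*$. Then $T^*|\sL$ fails
to be an isometry if and only if there is an operator $X':\sD_\Ga\to H^2$
such that $X'|\sL\ne0$ and $X'D_\Ga$ is a reverse intertwiner. In that case
one can choose $X'$ with $X'\sG_\Ga\subset H^\infty$.
\end{lemma}

\bpr By (\ref{energy}), $\|D_TD_\Ga f\|=\|D_\om f\|$ for $f\in\sF$. Suppose
that $z\in\sL$ and $d=D_{T^*}z\ne0$. Define
\[
(X'x)(\la)=\langle D_{T^*}(I-\la T^*)^{-1}x,d\rangle,\quad x\in\sD_\Ga.
\]
This is an operator into $H^2$, because
$\sum_n\|D_{T^*}T^{*n}x\|^2\le\|x\|^2$. Moreover, $(X'z)(0)=\|d\|^2\ne0$. The
characteristic function $\Theta_T$ of $T$ is of Schur class and satisfies
\[
\Theta_T(\la)D_T=D_{T^*}(I-\la T^*)^{-1}(\la I-T);
\]
see \cite[Section VI.1]{NF70}. Hence
$\|X'Tx-SX'x\|_\infty\le\|d\|\,\|D_Tx\|$. For $x=D_\Ga f$ this is (\ref{rev})
for $X'D_\Ga$. For $x\in\sG_\Ga$ we have $Tx=0$, and so $X'x\in H^\infty$.

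Conversely, suppose that $X'D_\Ga$ is a reverse intertwiner and that
$T^*|\sL$ is an isometry. By continuity,
\[
\|X'Tx-SX'x\|_2\le c\|D_Tx\|,\quad x\in\sF_\Ga.
\]
For $z\in\sL$ the vector $x=T^*z$ lies in $\sF_\Ga\cap\sL$ and satisfies
$Tx=z$ and $D_Tx=0$. Thus $X'z=SX'T^*z$. Iterating, we find
$X'z\in\bigcap_nS^nH^2=\{0\}$. \epr

\begin{proposition}\label{pr:main}
Let $\sG\ne\{0\}$, and let $\sM$ be an unobservable subspace. Then $\om^\sM$
is proper if and only if every reverse intertwiner of $\om$ vanishes on
$\sU\ominus\sM$.
\end{proposition}

\bpr Let $\Ga$ be a solution for $\om$, and let $\Ga'$ be its restriction to
$\sU\ominus\sM$. Since $\Ga$ vanishes on $\sM$, we have
$D_\Ga=I_\sM\oplus D_{\Ga'}$. Put $\sL=\sD_{\Ga'}$, which is the closure of
$D_\Ga(\sU\ominus\sM)$. Then
\[
\sD_\Ga=\sM\oplus\sL,\qquad \sF_\Ga=\sM\oplus\sF_{\Ga'},\qquad
\sG_\Ga=\sG_{\Ga'},
\]
where the spaces attached to $\Ga'$ are formed with $\om^\sM$. The operator
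$T$ of Lemma \ref{le:char} agrees with $\om_2$ on $\sM$, so $\sL$ is invariant
under $T^*$. The compression of $T$ to $\sL$ is $\Omega'\Pi_{\sF_{\Ga'}}$,
where $\Omega'$ is the contraction attached to $\om^\sM$ and $\Ga'$. By
Theorem \ref{th:known}, then, $\Ga'$ comes from more than one Schur pair if
and only if
\begin{equation}\label{bad}
\sG_\Ga\ne\{0\}\quad\mbox{and}\quad T^*|\sL\mbox{ is not an isometry}.
\end{equation}

If (\ref{bad}) holds for some $\Ga$, Lemma \ref{le:char} gives a reverse
intertwiner that does not vanish on $\sU\ominus\sM$. Conversely, let $X$ be
such a reverse intertwiner. By Lemma \ref{le:dom}, $X=X'D_\Ga$ for a solution
$\Ga$ with $\sG_\Ga\ne\{0\}$. Then $X'|\sL\ne0$, and Lemma \ref{le:char} gives
(\ref{bad}). \epr

\noindent\textbf{Proof of Theorem \ref{th:proper}.} If $\sG=\{0\}$, there is
only one Schur pair. Otherwise apply Proposition \ref{pr:main} with
$\sM=\{0\}$. \epr

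\noindent\textbf{Proof of Theorem \ref{th:red}.} As there is more than one
solution, $\sG\ne\{0\}$. So (ii) and (iii) are equivalent, by Proposition
\ref{pr:main} with $\sM=\sN$. With coefficients satisfying (\ref{unique}),
formula (\ref{red}) is the description (\ref{Phi}) for $\om^\circ$ with
parameter $V=JW\tau$, extended by zero on $\sN$. Hence (ii) implies that all
these descriptions are proper, and in particular (i) holds.

Now let (\ref{red}) be any proper Redheffer description. Put
\[
a=\Phi^\circ_{11},\quad b=\Phi^\circ_{21},\quad \alpha=\Psi_{11},\quad
\beta=\Psi_{21},\quad \gamma=\Psi_{12}|\sG,\quad \psi=\Psi_{22}|\sG.
\]
We have $\Phi^\circ_{12}|\sG=I$ and $\Phi^\circ_{22}|\sG=0$. Restricting the
symbols of all solutions to $\sG$ therefore gives (\ref{same}), and every such
symbol satisfies
\begin{equation}\label{recover}
\Theta=\big(\Phi^\circ_{22}+(\Theta|\sG)\Phi^\circ_{12}\big)\Pi_{\sU^\circ}.
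\end{equation}
Thus $\Theta|\sG$ determines $\Theta$, and so $K\mapsto\beta K\gamma$ is one
to one on $\eK_\alpha$. Let $\tau$, $J$ and $\vp$ be given by Theorem
\ref{th:rigid}.

We claim that $J$ is unitary. Let $J^*d=0$. Then $ad=0$ and $bd=0$. Write
$D_{(\om^\circ)^*}d=y\oplus u$, and put
$u_n=(\om_2^\circ\Pi_{\sF\ominus\sN})^nu$. Comparing Taylor coefficients in
(\ref{Phi}), we find $y=0$, $u_n\in\sF$ and $\om_1u_n=0$ for all $n\ge0$.
Also $\om_2u_n-u_{n+1}\in\sN$. So $\sN$ and the vectors $u_n$ span an
unobservable subspace. By maximality $u\in\sN\cap\sU^\circ=\{0\}$. Hence
$d=0$, which proves the claim.

The first and third identities in (\ref{unique}) follow. Applying
(\ref{recover}) to the solution with $W=0$, and using $\psi=0$, gives the
fourth. Then (\ref{recover}) shows that
$\beta K(\Psi_{12}-\gamma\Phi^\circ_{12}\Pi_{\sU^\circ})=0$ for all
$K\in\eK_\alpha$, and in particular for all constants $K$ of norm at most
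$\half$. As $\beta\not\equiv0$, the second identity follows. So the given
proper description is the one for $\om^\circ$, up to the bijection
$V=JW\tau$. This proves (ii). \epr

\noindent\textbf{Proof of Theorem \ref{th:strict}.} By Theorem \ref{th:known}
and Lemma \ref{le:char} with $\sL=\sD_\Ga$, a solution $\Ga$ comes from more
than one Schur pair if and only if $\sF$ is not dense in $\sU$ for the
seminorm $\|D_\Ga\,\cdot\,\|$ and $\Ga$ dominates a nonzero reverse
intertwiner. Both properties are unchanged on passing to an equivalent
seminorm.

The seminorms for $\Ga_V$ and $\Ga_0$ are equivalent, by the following
standard argument. The map $z\mapsto\Ga_{zV}$ is bounded on the disk
$|z|\,\|V\|_\infty<1$, and the symbols depend analytically on $z$, so the map
is analytic. For $u\in\sU$ and $w\in\{0,1\}$ the harmonic function
\[
z\mapsto\|u\|^2-\Re\langle\Ga_{zV}u,\Ga_{wV}u\rangle
\]
is at least $\half\|D_{\Ga_{zV}}u\|^2$, and equals $\|D_{\Ga_{wV}}u\|^2$ at
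$z=w$. Harnack's inequality between the points $0$ and $1$ gives the
equivalence.

So we may take $V=0$. Then $D_{\Ga_0}g=g$ for $g\in\sG$, and therefore
$\{0\}\ne\sG\subset\sG_{\Ga_0}$. If $\Ga_0$ comes from more than one Schur
pair, Lemma \ref{le:char} yields a nonzero reverse intertwiner mapping $\sG$
into $H^\infty$. The converse follows from the last statement of Lemma
\ref{le:dom}. \epr

\noindent\textbf{Proof of Proposition \ref{pr:choice}.} We use two standard
facts on row and column contractions \cite[Section IV.1]{FF}. The first
formula in (\ref{step}) is a bijection from the contractions $C$ onto the
contractive extensions $Z$ of $\om_1$ to $\sU$. The contractions
$\Ga:\sU\to H^2(\sY)$ are precisely the operators $\Ga=EZ+S\Ga'D_Z$, with
uniquely determined contractions $Z:\sU\to\sY$ and $\Ga':\sD_Z\to H^2(\sY)$.
If $Z|\sF=\om_1$, then for $f\in\sF$
\begin{equation}\label{error}
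(\Ga-E\om_1-S\Ga\om_2)f=S(\Ga'-E\om'_1-S\Ga'\om'_2)D_Zf.
\end{equation}

For a solution $\Ga$, evaluating (\ref{fund}) at zero gives $Z|\sF=\om_1$,
and (\ref{error}) shows that $\Ga'$ is a solution for $\om'$. Repeating this
step produces a choice sequence for which (\ref{series}) holds. It is unique:
$D_{Z_{n-1}}\cdots D_{Z_0}$ has dense range in the domain of $Z_n$, so the
Taylor coefficients of $\Theta$ determine $Z_0,Z_1,\ldots$ one after another.

Conversely, let a choice sequence be given. The sum of the squared norms of
the coefficients of $\Theta u$ in (\ref{series}) telescopes and is at most
$\|u\|^2$. So (\ref{series}) defines a contraction $\Ga$, and the same is
true for each tail of the sequence. Applying (\ref{error}) $n$ times shows
that its left side lies in $S^nH^2(\sY)$ for every $n$. Hence $\Ga$ satisfies
(\ref{fund}). \epr

\end{document}
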